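\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conditions}[theorem]{Conditions}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\F}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\la}{\lambda}
\newcommand{\va}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ad}{ad}
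\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The $C^*$-algebras of nilpotent Lie groups at every order of smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The description of the $C^*$-algebra of a two-step nilpotent Lie group by norm controlled dual limits is extended to every order of smoothness, for all simply connected nilpotent Lie groups $G$. Order zero gives $C^*(G)$, and infinite order, together with rapid decay, gives the Fourier image of the Schwartz algebra. In the latter case the norm controls can be replaced by scalar matching conditions along finitely many hypersurfaces, none of which can be omitted. The number of layers is reduced to the sharp bound $\dim[\g,\g]+1$.
\end{abstract}

\section{Introduction}

Let $G$ be a connected, simply connected nilpotent Lie group with Lie algebra $\g$. Once a representative $\pi_\gamma$ of each class $\gamma\in\wh G$ is fixed, an element $a\in C^*(G)$ has the Fourier transform
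$$\F(a)(\gamma)=\hat a(\gamma):=\pi_\gamma(a).$$
This article determines which operator fields are Fourier transforms of elements of a prescribed regularity. Regularity is measured by the spaces
$$C^*_k(G):=\{a\in C^*(G)\mid pa\in C^*(G)\text{ for all }p\in\cP_k\},\qquad k=0,1,2,\dots$$
Here $\cP_k$ consists of the polynomials on $G$ of weighted degree at most $k$, and $pa$ is the product of $p$ with the tempered distribution $a$ (see Section~\ref{pre}). One has $C^*_0(G)=C^*(G)$, and every $C_k^*(G)$ contains the Schwartz algebra $\cS(G)$. For $G=\R^n$, the space $\F(C^*_k(G))$ consists of the $C^k$-functions which vanish at infinity together with their derivatives up to order $k$.

For $k=0$ much is known. After the work of Ludwig and Turowska \cite{LT} and of Regeiba and Ludwig \cite{RL}, G\"unther and Ludwig \cite{GL} described $\F(C^*(G))$ for two-step groups by explicit norm controls. Belti\c t\u a, Belti\c t\u a and Ludwig \cite{BBL} obtained norm controls for groups of any step from the Choi--Effros lifting theorem. How the number of layers is related to algebraic data of $G$ is asked in \cite{BB}.

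The image of $\cS(G)$ was found for the Heisenberg groups by Geller \cite{Ge}; other descriptions for these groups are given in \cite{ADR} and \cite{BCD}. The difficulties of the general problem are discussed in \cite{LR}. For general $G$, the inversion theorems of \cite{LMS} and \cite{LLM} produce Schwartz functions from smooth fields with suitable compact support, so they do not address the behaviour at the boundary of a layer. The difference operators of \cite{FR} are defined by the rule $\hat a\mapsto\wh{pa}$, that is, through the inverse Fourier transform. To my knowledge, a characterization of $\F(\cS(G))$, or of $\F(C_k^*(G))$ for $k\geq1$, by differential and boundary conditions has not been given for general $G$. It will be deduced here from the following properties.

\begin{conditions}\label{cond}
~
\begin{enumerate}
\item Stratification. There are closed sets $S_0\subset\dots\subset S_r=\wh G$ with $r\leq\dim[\g,\g]$, where $\Gamma_0:=S_0$ is the set of characters and the layers $\Gamma_i:=S_i\setminus S_{i-1}$ are Hausdorff. All $\pi_\gamma$ with $\gamma\in\Gamma_i$ act on one Hilbert space $\cH_i$.
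\item Compactness. The operators $\hat a(\gamma)$, $a\in C^*(G)$, are compact.
\item Passage between layers.
\begin{enumerate}
\item For $a\in C^*(G)$, the field $\hat a$ is norm continuous on every $\Gamma_i$.
\item Let $(\gamma_l)_l\subset\Gamma_i$ converge properly (all subsequences have the same non-empty limit set), with limit set in $S_{i-1}$. Let $CB(S_{i-1})$ be the algebra of bounded fields over $S_{i-1}$ which are norm continuous on the layers. There are uniformly bounded involutive linear maps $\nu_l:CB(S_{i-1})\to\mathcal B(\cH_i)$ such that every $\va\in\F(C^*(G))$ satisfies
\begin{equation}\label{control}
\lim_{l\to\infty}\|\va(\gamma_l)-\nu_l(\va|_{S_{i-1}})\|_{op}=0.
\end{equation}
\end{enumerate}
\item Derivatives. There is a family $(\pi_\la)_{\la\in\Lambda}$ of generic representations, indexed by a Zariski open subset $\Lambda$ of a vector space, with the following properties.
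\begin{enumerate}
\item For each polynomial $p$ there is an explicit differential operator $\Delta_p$, acting on the kernels of fields over $\Lambda$, such that $\wh{pf}=\Delta_p\hat f$ for $f\in\cS(G)$.
\item The fields in $\F(C^*(G))$ have no jump across the walls of $\Lambda$ (Definition~\ref{jump}).
\item Let $\va$ be a field over $\Lambda$ such that $\Delta_p\va$ is bounded for $p\in\cP_k$ and has no jump across the walls for $p\in\cP_{k-1}$. Then the inverse Fourier transforms satisfy $(\Delta_p\va)^\vee=p\,\va^\vee$ for all $p\in\cP_k$.
\end{enumerate}
\end{enumerate}
\end{conditions}

A field over $\wh G$ will be called \emph{admissible} if it has the five properties in the main theorem of \cite{GL}: it is bounded, has compact values, is norm continuous on the layers, vanishes at infinity and satisfies (\ref{control}). Under Conditions 1--3, the admissible fields are exactly the elements of $\F(C^*(G))$ (\cite{RL}, Theorem 3.5).

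The main result, Theorem~\ref{main}, states that $\F(C^*_k(G))$ consists of the fields whose derivatives up to order $k$, computed on $\Lambda$ only, are admissible. The case $k=0$ is the theorem of \cite{GL} and \cite{BBL}, now with a sharp bound for $r$. For two-step groups one may equally use the explicit layers and controls of \cite{GL}. In higher step the maps $\nu_l$ used here are not explicit, but the theorem also describes $\F(\cS(G))$, and hence its closure $\F(C^*(G))$, without them.

The central point is Condition 4(c). A derivative computed on $\Lambda$ misses whatever is concentrated on the non-generic representations, and this part has to be shown to vanish. The cut-off argument used for this is modelled on the classical theory of removable singularities (compare \cite{HP}). The additional difficulty is that $\Delta_p$ may have high order and singular coefficients even when $p$ is a coordinate. It is overcome by Lemma~\ref{division}.

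\section{Preliminaries}\label{pre}

\subsection{Nilpotent Lie groups and polynomials}

Let $\g=\g^{(1)}\supset\g^{(2)}\supset\cdots$ be the descending central series. Choose a basis $X_1,\dots,X_n$ of $\g$ such that each $\g^{(w)}$ is one of the spaces $\g_j:=\operatorname{span}\{X_1,\dots,X_j\}$. Then $[\g,\g_j]\subset\g_{j-1}$. Let $x_1,\dots,x_n$ be the exponential coordinates, and give $x_j$ the weight $w_j:=\max\{w\mid X_j\in\g^{(w)}\}$, so that $w_1\geq\dots\geq w_n=1$. This defines $\cP_k$, with $\cP_k=\{0\}$ for $k<0$.

The complex enveloping algebra $U$ acts on functions and distributions through the left regular representation, $Xf(g)=\frac d{ds}f(\exp(-sX)g)|_{s=0}$. By the Campbell--Baker--Hausdorff formula,
\begin{equation}\label{bch}
X\cP_k\subset\cP_{k-w_j}\quad\text{and}\quad Xx_j=-x_j(\exp X)\qquad\text{for }X\in\g_j.
\end{equation}
Let $\cD_k$ be the span of the operators $f\mapsto u(pf)$ with $u\in U$ and $p\in\cP_k$. By (\ref{bch}), $\cD_k\cD_l\subset\cD_{k+l}$. The union of the $\cD_k$ is the algebra of all differential operators on $G$ with polynomial coefficients.

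\subsection{Orbit method}\label{orbit}

The facts in this subsection are standard; see \cite{CG}, Chapters 3 and 4. The space $\wh G$ is identified with $\g^*/G$, the functional $\ell$ corresponding to a representation $\pi_\ell$ induced from $e^{i\ell}$. Write $\ell_j:=\ell(X_j)$.

For an invariant polynomial $Q$ on $\g^*$, let $z_Q\in U$ be the symmetrization of $Q(-iX_1,\dots,-iX_n)$. The map $Q\mapsto z_Q$ is an algebra isomorphism onto the centre of $U$, and $d\pi_\ell(z_Q)=Q(\ell)$. If $Q$ is real, then $z_Q$ is formally self-adjoint. Since $G$ is connected and acts unipotently, every factor of a non-zero invariant polynomial is invariant, every invariant rational function is a quotient of invariant polynomials, and every non-empty invariant Zariski open set contains a set $\{Q\neq0\}$ with $Q\ne0$ invariant.

There are a subspace $V\subset\g^*$ and a non-empty invariant Zariski open set whose orbits have dimension $2d$ and meet $V$ in exactly one point. This point depends rationally on $\ell$. The Plancherel measure is $d\mu=|\Pf(\la)|\,d\la$ on $V$, where $\Pf$ is a real invariant polynomial. Put $\tilde f(\ell):=\int f(\exp X)e^{i\ell(X)}dX$. With $d\ell$ suitably normalized, Kirillov's character formula gives
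\begin{equation}\label{kir}
\int_V h(\la)\Tr\pi_\la(f)\,d\mu(\la)=\int_{\g^*}h(\ell)\tilde f(\ell)\,d\ell
\end{equation}
for $f\in\cS(G)$ and every invariant Borel function $h$ of polynomial growth.

For $\la$ in a Zariski open part of $V$, take the Vergne polarization and a Malcev basis through it which depends rationally on $\la$. This realizes $\pi_\la$ on $L^2(\R^d)$ in the form
\begin{equation}\label{real}
\pi_\la(g)\xi(t)=e^{i\Phi(\la,g,t)}\,\xi(\Psi(\la,g,t)),
\end{equation}
where $\Phi$ and $\Psi$ are polynomial in $(g,t)$ with coefficients rational in $\la$. The algebra $d\pi_\la(U)$ is the Weyl algebra $\cW=\C[t,\partial_t]$. For $f\in\cS(G)$, the kernel of $\pi_\la(f)$ is an integral of translates of $f$ over the polarizing subgroup. It lies in $\cS(\R^{2d})$ and depends smoothly on $\la$ wherever the basis is defined.

\subsection{Generic representations}

The next lemma is a form of Dixmier's structure theorem (\cite{Di}, Section 4.7).

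\begin{lemma}\label{generic}
There is a real invariant polynomial $P\neq0$, divisible by $\Pf$, with the following properties. Put
$$\Lambda:=\{\la\in V\mid P(\la)\neq0\},\qquad\cO:=\C[V][1/P],\qquad\cA:=\cO\otimes\cW.$$
The statements of Section~\ref{orbit} hold on $\Lambda$, the coefficients of $\Phi$ and $\Psi$ lie in $\cO$, every element of $\cO$ is the restriction of some $Q/P^m$ with $Q$ invariant, and $u\mapsto(d\pi_\la(u))_\la$ extends to an isomorphism $d\pi:U[z_P^{-1}]\to\cA$.
\end{lemma}

\begin{proof}
Let $U_m$ be the space of elements of order at most $m$. For some $m$, the operators $t_l$ and $\partial_{t_l}$ lie in $d\pi_\la(U_m)$ for all $\la$ in a set of positive measure. This is the solvability of a finite linear system with coefficients in $\C(V)$. Comparing generic ranks, one sees that the system has a solution over $\C(V)$.

A rational function on $V$ extends to an invariant rational function on $\g^*$. Hence any finitely many of them have the form $Q/P^m$ with one real invariant $P$, which may be replaced by a multiple. Apply this to the coordinates of $V$, the entries of the Malcev basis and the inverse of its determinant, the coefficients of $\Phi$ and $\Psi$, and the solution just found. The image of $U[z_P^{-1}]$ then contains $\cO$, $t_l$ and $\partial_{t_l}$, so it equals $\cA$. Injectivity follows from the Plancherel theorem.
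\end{proof}

Such a $P$ is fixed from now on. By Schur's lemma, a field over $\wh G$ can be evaluated at any concrete irreducible representation, so it restricts to a field over $\Lambda$.

\subsection{Operator fields and distributions}\label{fields}

By the Dixmier--Malliavin theorem \cite{DM}, every $f\in\cS(G)$ is a finite sum of convolutions of two Schwartz functions. Since $\|AB\|_1\leq\Tr(A^*A+B^*B)$, there is $f_0\in\cS(G)$ with $\|\hat f(\la)\|_1\leq\Tr\hat f_0(\la)$ for all $\la$. Thus, for $h\geq0$ as in (\ref{kir}),
\begin{equation}\label{major}
\int_\Lambda h\,\|\hat f\|_1\,d\mu\leq\int_{\g^*}h\,|\tilde f_0|\,d\ell .
\end{equation}
In particular the seminorm $\int\|\hat f\|_1d\mu$ is finite on $\cS(G)$. Being lower semicontinuous, it is continuous.

A \emph{bounded field} over $\Lambda$ is a weakly measurable, essentially bounded field of operators on $L^2(\R^d)$, taken modulo null sets. Put $(\va|\kappa):=\int\Tr(\va(\la)\kappa(\la)^*)\,d\mu(\la)$. Distributions on $G$ are paired with test functions by the extension $(T|f)$ of the scalar product of $L^2(G)$. A bounded field $\va$ defines the tempered distribution
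$$(\va^\vee|f):=(\va|\hat f),\qquad f\in\cS(G).$$
One has $\hat a^\vee=a$ for $a\in L^1(G)$. Since the regular representation of $C^*(G)$ is faithful, $a\mapsto\hat a^\vee$ embeds $C^*(G)$ into $\cS'(G)$. This embedding is used in the definition of $C^*_k(G)$.

Let $\cE$ be the algebra of differential operators on $\Lambda\times\R^d\times\R^d$ with coefficients in $\cO[t,t']$. As an algebra acting on kernels, it is generated by the $\partial/\partial\la_l$ and by left and right composition with elements of $\cA$. The formal adjoint $L^\dagger$ of $L\in\cE$ with respect to $d\mu\,dt\,dt'$ lies in $\cE$, because $\Pf$ is invertible in $\cO$.

A \emph{test field} is a field with kernel in $C_c^\infty(\Lambda,\cS(\R^{2d}))$. Derivatives are taken in the weak sense: $L\va=\psi$ means that $(\va|L^\dagger\kappa)=(\psi|\kappa)$ for all test fields $\kappa$. For smooth families of tempered kernels this is the usual derivative.

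\section{Conditions 1, 2 and 3}

Condition 2 is classical. The other two are obtained by regrouping the layers of \cite{BBL}.

\begin{proposition}\label{layers}
Conditions 1 and 3 hold. For a product of $m$ three-dimensional Heisenberg groups, every stratification by closed sets with Hausdorff layers has $r\geq m=\dim[\g,\g]$.
\end{proposition}

\begin{proof}
By \cite{BBL}, Section 4, each layer of the fine stratification of $\g^*/G$ is Hausdorff and has a realization on one Hilbert space in which all $\hat a$ are norm continuous. The fine layers are defined by the ranks of submatrices of $(\ell([X_i,X_j]))_{i,j}$. They are therefore the preimages of the level sets of a function $e$ on $[\g,\g]^*$ with finitely many values, and these level sets are invariant semialgebraic cones.

Put $Z^0:=[\g,\g]^*$. Let $Z^{i+1}$ consist of $0$ and of the points of $Z^i$ near which $e|_{Z^i}$ is not constant. These sets are closed invariant semialgebraic cones. The set $Z^{i+1}\setminus\{0\}$ lies in the union of the sets $\overline E\setminus E$, where $E$ runs through the level sets of $e|_{Z^i}$, and $\dim(\overline E\setminus E)<\dim E$ (\cite{BCR}, Section 2.8). Hence $Z^r=\{0\}$ for a first index $r\leq\dim[\g,\g]$.

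Let $S_i\subset\wh G$ correspond to $Z^{r-i}$. Then $S_0$ is the set of characters. For $i\geq1$, the layer $\Gamma_i$ is a topological disjoint union of subsets of fine layers, and its representations are infinite-dimensional. This gives Conditions 1 and 3(a).

Condition 3(b) follows as in \cite{BBL}. By the Choi--Effros theorem, the restriction map $C^*(G)\to\F(C^*(G))|_{S_{i-1}}$ has a completely positive contractive section $\sigma$. By Arveson's theorem, $\pi_{\gamma_l}\circ\sigma$ extends to a completely positive contraction $\nu_l$ on $CB(S_{i-1})$. The element $b:=a-\sigma(\hat a|_{S_{i-1}})$ vanishes at every cluster point of $(\gamma_l)_l$. As the sets $\{\|\hat b\|_{op}\geq\ve\}$ are quasi-compact, $\hat b(\gamma_l)\to0$.

For the product of Heisenberg groups, let $C_i$ be the set of representations which are infinite-dimensional on exactly the first $i$ factors. Every $\gamma\in C_{i-1}$ is a limit of a sequence in $C_i$ which has further limits in every neighbourhood of $\gamma$. So if $C_i\subset S_l$, then $\gamma$ lies in $S_l$ but not in its open Hausdorff subset $\Gamma_l$. Thus $l\geq1$ and $C_{i-1}\subset S_{l-1}$. Starting from $C_m\subset S_r$, one finds $r\geq m$.
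\end{proof}

\section{Condition 4(a)}

That the generic Fourier transform carries polynomial differential operators to differential operators goes back to Nghi\^em \cite{Ng}. A direct formula is derived here.

\subsection{Formula for $\Delta_p$}

Every polynomial $p$ is a coefficient of a representation $\tau$ of $G$ by unipotent upper triangular $N\times N$ matrices, for instance on the span of its translates. Consider the homomorphism $\delta:U\to M_N(\cA)$ with
$$\delta(X)=d\tau(X)\otimes1+1\otimes d\pi(X),\qquad X\in\g.$$
The matrix $\delta(u)$ is upper triangular with diagonal entries $d\pi(u)$. So $\delta(z_P)$ is invertible, and by Lemma~\ref{generic} one may regard $\delta$ as a homomorphism $\cA\to M_N(\cA)$.

The algebra $\cA$ contains the two commuting tuples $y:=(\la_1,\dots,\la_{n-2d},t_1,\dots,t_d)$ and $v:=(\partial_{t_1},\dots,\partial_{t_d})$. Let $\partial_y$ be the tuple formed by the operators $\partial/\partial\la_l$ and $\va\mapsto[\partial_{t_l},\va]$, and let $\partial_v$ be the tuple of the operators $\va\mapsto[\va,t_l]$. On products $F(y)H(v)$ they act as the partial derivatives. Define
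$$C_\alpha:=\sum_{\beta\leq\alpha}\binom\alpha\beta\delta(y)^\beta(-y)^{\alpha-\beta},\qquad
C'_\alpha:=\sum_{\beta\leq\alpha}\binom\alpha\beta(-v)^{\alpha-\beta}\delta(v)^\beta$$
and
\begin{equation}\label{Delta}
\Delta_\tau\va:=\sum_{\alpha,\beta}\frac1{\alpha!\,\beta!}\,C_\alpha\,(\partial_y^\alpha\partial_v^\beta\va)\,C'_\beta .
\end{equation}
Let $\Delta_p$ be the coefficient of $\Delta_\tau$ which corresponds to the coefficient $p$ of $\tau$.

\begin{proposition}\label{formula}
The sum (\ref{Delta}) is finite, so that $\Delta_p\in\cE$. For $g\in G$, the field $\pi(g):=(\pi_\la(g))_\la$ satisfies $\Delta_p\pi(g)=p(g)\pi(g)$. Consequently $\Delta_p\hat f=\wh{pf}$ for $f\in\cS(G)$.
\end{proposition}

\begin{proof}
On the upper triangular matrices over $\cA$, consider the commuting operators $\nabla_lM:=\delta(y_l)M-My_l$. They preserve the filtration by the distance from the diagonal and act on its quotients as $\ad y_l$. Hence they are locally nilpotent, and only finitely many of the matrices $C_\alpha=\nabla^\alpha1$ are non-zero.

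To $F\in\cO[t]$ assign the two operators
$$M\mapsto\delta(F)M\qquad\text{and}\qquad M\mapsto\sum_\alpha\frac1{\alpha!}(\nabla^\alpha M)\,\partial^\alpha F .$$
Both assignments are unital algebra homomorphisms, the second by the Leibniz rule. They agree on the $y_l$, hence on the localization $\cO[t]$ of $\C[y]$. With $M=1$ one gets $\delta(F)=\sum_\alpha C_\alpha\,\partial^\alpha F/\alpha!$. In the same way, using $M\mapsto M\delta(v_l)-v_lM$, only finitely many $C'_\beta$ are non-zero and $\delta(H)=\sum_\beta(\partial^\beta H)\,C'_\beta/\beta!$ for $H\in\C[v]$. The products $F(y)H(v)$ span $\cA$. Therefore $\Delta_\tau=\delta$ on $\cA$.

Now apply $\Delta_\tau\pi(g)$ and $\tau(g)\otimes\pi(g)$ to a Hermite function and evaluate at a point $(\la,t)$. By (\ref{real}), both results are real analytic in $g$. Their derivatives at the identity along $u\in U$ are given by $\Delta_\tau(d\pi(u))$ and by $\delta(u)$, which are equal. So the two functions coincide. The Hermite functions span a dense subspace of $\cS(\R^d)$, whence $\Delta_\tau\pi(g)=\tau(g)\otimes\pi(g)$. The last assertion follows by pairing with a test field and integrating against $f$.
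\end{proof}

\subsection{Transition to the group}

The first assertion of the following lemma is an inversion theorem of the kind proved in \cite{LMS}.

\begin{lemma}\label{test}
The test fields are the Fourier transforms of the elements of a subspace $\cS_\Lambda\subset\cS(G)$. For bounded fields $\va,\psi$ one has:
\begin{enumerate}
\item $\Delta_p\va=\psi$ if and only if $p\va^\vee-\psi^\vee$ vanishes on $\cS_\Lambda$.
\item For $u\in U$, the equation $d\pi(u)\va=\psi$ implies $u\va^\vee=\psi^\vee$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inverse Plancherel transform of a test field $\kappa$ is the bounded smooth function $f(g)=(\kappa|\pi(g))$. The function $uf$ arises in the same way from the test field $d\pi(u)\kappa$. By Proposition~\ref{formula}, $pf$ arises from the test field $\Delta_{\bar p}^\dagger\kappa$. Hence all functions $p\cdot uf$ are bounded, and $f\in\cS(G)$.

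It also follows that $\Delta_{\bar p}^\dagger\kappa=\wh{pf}=\Delta_p\kappa$. Thus $\Delta_p$ depends on $p$ only, $\Delta_p^\dagger=\Delta_{\bar p}$, and (1) holds. For (2), let $f\in\cS(G)$ and test the equation with $h_l\hat f$, where $h_l\in C_c^\infty(\Lambda)$ and $0\le h_l\uparrow1$. Dominated convergence gives $(\va^\vee|u^*f)=(\psi^\vee|f)$.
\end{proof}

\section{Conditions 4(b) and 4(c)}

\subsection{Definitions}

Let $Q$ be a non-constant real invariant polynomial. Let $j$ be the largest index such that $Q$ depends on $\ell_j$, and put
$$Q':=\partial Q/\partial\ell_j .$$
Since $[\g,\g_j]\subset\g_{j-1}$, this is the derivative along a $G$-fixed vector of $\g_j^*$. So $Q'$ is a non-zero real invariant polynomial of smaller degree. Both $z_Q$ and $z_{Q'}$ lie in the enveloping algebra of $\g_j$, and (\ref{bch}) gives
\begin{equation}\label{comm}
[z_Q,x_j]=i\,z_{Q'},\qquad[z_Q,\cD_k]\subset\cD_{k-w_j}.
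\end{equation}

\begin{definition}\label{jump}
A \emph{wall} is an irreducible factor $Q$ of $P$ over $\R$, taken up to a scalar, whose real zero set has dimension $n-1$. A bounded field $\psi$ has \emph{no jump} across $Q$ if for every $f\in\cS(G)$ the number
$$J_\ve(\psi,f):=\frac1\ve\bigg(\int_{0<Q<\ve}-\int_{-\ve<Q<0}\bigg)Q'(\la)\Tr\big(\psi(\la)\pi_\la(f)^*\big)\,d\mu(\la)$$
tends to $0$ as $\ve\downarrow0$.
\end{definition}

It will be used repeatedly that the common real zeros of two coprime polynomials form a set of dimension at most $n-2$.

\begin{lemma}\label{perimeter}
Let $Q,R$ be real invariant polynomials, $Q$ non-constant, and let $f\in\cS(G)$.
\begin{enumerate}
\item The numbers $\ve^{-1}\int_{|Q|<\ve}|Q'|\,\|\hat f\|_1\,d\mu$ are bounded for $\ve>0$.
\item If $\dim\{Q=R=0\}\leq n-2$, then $\ve^{-1}\int_{|Q|<\ve,\,|R|<\theta}|Q'|\,\|\hat f\|_1\,d\mu\to0$ as $(\ve,\theta)\to(0,0)$.
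\end{enumerate}
\end{lemma}

\begin{proof}
Use (\ref{major}) and integrate first along the lines parallel to the $\ell_j$-axis. On such a line, $Q$ is constant or takes each value at most $\deg Q$ times. Hence $\ve^{-1}\int_{|Q|<\ve}|Q'|\,d\ell_j\leq2\deg Q$. The function $\sup_{\ell_j}|\tilde f_0|$ is integrable in the other variables. This proves (1) and provides a majorant for (2).

In case (2), almost every line misses $\{Q=R=0\}$, and $Q$ is non-constant on almost every line. On such a line $\{|Q|\leq1\}$ is compact, so $\{|Q|<\ve,\,|R|<\theta\}$ is empty for small $\ve$ and $\theta$. Dominated convergence finishes the proof.
\end{proof}

\begin{proposition}\label{nojump}
Condition 4(b) holds.
\end{proposition}

\begin{proof}
By Lemma~\ref{perimeter}(1), $|J_\ve(\hat a,f)|\leq C_f\|a\|$ uniformly in $\ve$. So one may assume $a\in\cS(G)$. Let $H:=\widetilde{a*f^*}\in\cS(\g^*)$. Formula (\ref{kir}) and an integration by parts give
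$$J_\ve(\hat a,f)=\frac1\ve\int_{|Q|<\ve}\sgn(Q)\,Q'H\,d\ell=\int_{\g^*}\Big(1-\frac{|Q|}\ve\Big)_+\frac{\partial H}{\partial\ell_j}\,d\ell\longrightarrow0 .\qedhere$$
\end{proof}

\subsection{The setting for Condition 4(c)}

Condition 4(c) is proved by induction on $k$, the case $k=0$ being trivial. Let $k\geq1$, let $\va$ satisfy the hypotheses and put $a:=\va^\vee$. Let $\cR$ be the span of the distributions $u\psi^\vee$, where $u\in U$ and $\psi$ is a bounded field, and put
$$\cT:=\cD_ka+\cR .$$
Both spaces are stable under $U$. By the induction hypothesis, $\cD_{k-1}a\subset\cR$. More precisely, every element of $\cD_{k-1}a$ is a finite sum $\sum u_l\psi_l^\vee$ in which the $\psi_l$ have no jump across any wall.

A real invariant polynomial $Q$ is said to \emph{kill} a distribution $T$ if $z_Q^mT=0$ for some $m$. Fix an even function $\chi\in C_c^\infty((-2,2))$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-1,1]$. For a bounded continuous function $\eta$ on $\R$, let $\eta(z_Q)f$ be the function with Fourier transform $\eta(Q)\hat f$. The properties of this functional calculus are collected in Lemma~\ref{calculus} of the Appendix.

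The next lemma shows that, modulo $\cD_{k-1}$ and away from $\{Q'=0\}$, an operator in $\cD_k$ contains only one derivative transversal to $\{Q=0\}$.

\begin{lemma}\label{division}
Let $Q$ and $j$ be as in (\ref{comm}), and write $z=z_Q$, $z'=z_{Q'}$. For every $D\in\cD_k$ there is $M\geq0$ such that
$$z'^MD=D_0+x_jD_1+D_2,\qquad D_0\in\cD_k,\quad[z,D_0]=0,\quad D_1,D_2\in\cD_{k-1}.$$
\end{lemma}

\begin{proof}
By (\ref{comm}) there is a least $s\geq0$ with $(\ad z)^{s+1}D=0$. The proof is by induction on $s$. For $s=0$, take $D_0=D$.

Let $s\geq1$. The operator $E:=(\ad z)^sD$ lies in $\cD_{k-sw_j}$ and commutes with $z$. Since $(\ad z)^2x_j=0$, one has $(\ad z)^s(x_j^sE)=s!\,(iz')^sE$. Hence
$$\tilde D:=z'^sD-\frac1{i^s s!}\,x_j^sE$$
lies in $\cD_k$ and satisfies $(\ad z)^s\tilde D=0$, so the induction hypothesis applies to it. Moreover $x_j^sE\in x_j\cD_{k-w_j}\subset x_j\cD_{k-1}$. Finally, the space $x_j\cD_{k-1}+\cD_{k-1}$ is stable under left multiplication by $z'$, because $[z',x_j]\in U$.
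\end{proof}

\begin{lemma}\label{flux}
Suppose that a non-constant $Q$ kills $T\in\cT$. Then there are $M\geq0$, finitely many $u_l\in U$ and bounded fields $\psi_l$ without jumps across the walls such that, for all $f\in\cS(G)$,
\begin{equation}\label{fluxeq}
(z_{Q'}^MT|f)=\lim_{\ve\downarrow0}\sum_l\int_\Lambda\frac1\ve\,\chi'\Big(\frac Q\ve\Big)\,Q'\,\Tr\big(\psi_l\,(\wh{u_lf})^*\big)\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{division}, $z'^MT=D_0a+x_jc+b$ with $[z,D_0]=0$, $c\in\cD_{k-1}a$ and $b\in\cR$. Write $\chi_\ve:=\chi(z/\ve)$. Since $Q$ kills $z'^MT$, Lemma~\ref{calculus}(3) and (2) give
$$(z'^MT|f)=(z'^MT|\chi_\ve f)=(a|\chi_\ve D_0^*f)+(b|\chi_\ve f)+(c|\chi_\ve(x_jf))+i\,\big(c\,\big|\,\ve^{-1}\chi'(z/\ve)z'f\big).$$
As $\mu(\{Q=0\})=0$, dominated convergence shows that $(b'|\chi_\ve f')\to0$ for all $b'\in\cR$ and $f'\in\cS(G)$. So the first three terms tend to $0$. Writing $ic=\sum u_l^*\psi_l^\vee$ in the last term, one obtains (\ref{fluxeq}).
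\end{proof}

It will now be shown in three cases that an element $T\in\cT$ vanishes.

\subsection{First case}

\emph{Suppose that $T\in\cT$ is killed by a polynomial $R$ with $\dim\{R=0\}\leq n-2$. Then $T=0$.}

Let $Q$ be any non-constant polynomial which kills $T$. Apply (\ref{fluxeq}) to $\chi(z_R/\theta)f$ in place of $f$. By Lemma~\ref{calculus}(3), the left side equals $(z_{Q'}^MT|f)$ for every $\theta>0$. The right side is bounded by
$$\|\chi'\|_\infty\sum_l\|\psi_l\|_\infty\,\limsup_{\ve\downarrow0}\frac1\ve\int_{|Q|<2\ve,\ |R|<2\theta}|Q'|\,\|\wh{u_lf}\|_1\,d\mu ,$$
which tends to $0$ with $\theta$ by Lemma~\ref{perimeter}(2). Hence $Q'$ kills $T$. Starting from $Q=R$ and repeating this step, one reaches a non-zero constant which kills $T$. So $T=0$.

\subsection{Second case}

\emph{Suppose that $T\in\cT$ is killed by a wall $Q$. Then $T=0$.}

Since $\chi$ is even, $\chi'(s)=-\sgn(s)\int_{|s|}^\infty\chi''(\rho)\,d\rho$. So the $l$-th integral in (\ref{fluxeq}) equals
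$$-\int_1^2\rho\,\chi''(\rho)\,J_{\rho\ve}(\psi_l,u_lf)\,d\rho .$$
This tends to $0$, because $\psi_l$ has no jump across $Q$. Hence $Q'$ kills $T$, and so does $R:=Q^2+Q'^2$. As $Q$ is irreducible, $Q$ and $Q'$ are coprime. Thus the first case applies to $R$.

\subsection{Third case}

\emph{Suppose that $T\in\cT$ vanishes on $\cS_\Lambda$. Then $T=0$.}

Write the coordinates of $V$ as $Q_l/P^{m_0}$ with real invariant $Q_l$, and put $R:=\sum Q_l^2$. The sets $\{|P|\geq\ve,\ R\leq C\}\cap V$ are compact subsets of $\Lambda$. Hence
$$\chi(\theta z_R)\big(f-\chi(z_P/\ve)f\big)\in\cS_\Lambda\qquad\text{for }f\in\cS(G)\text{ and }\ve,\theta>0 .$$
Letting $\theta\to0$ and using Lemma~\ref{calculus}(1), one gets $(T|f)=(T|\chi(z_P/\ve)f)$. With $\eta_m(s):=s^m\chi(s)$, the same lemma gives
$$(T|z_P^mf)=\ve^m\,(T|\eta_m(z_P/\ve)f)=O(\ve^{m-N}),$$
where $N$ depends only on $T$. Taking $m>N$ shows that $P$ kills $T$.

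Every irreducible factor of $P$ either is a wall or has a zero set of dimension at most $n-2$. By the first two cases, the corresponding central element acts injectively on $\cT$. Hence $z_P$ acts injectively on $\cT$, and $T=0$.

\medskip
For $p\in\cP_k$, the distribution $T:=pa-(\Delta_p\va)^\vee$ lies in $\cT$, and it vanishes on $\cS_\Lambda$ by Lemma~\ref{test}(1). By the third case it is zero. This completes the induction and proves Condition 4(c).

\subsection{The image of the Fourier transform}

\begin{theorem}[Main result]\label{main}
Let $G$ be a connected, simply connected nilpotent Lie group. Then Conditions~\ref{cond} hold, and the following statements are true.
\begin{enumerate}
\item For every $k\geq0$, the Fourier transform maps $C^*_k(G)$ bijectively onto the set of admissible fields $\va$ such that, for every $p\in\cP_k$, the derivative $\Delta_p(\va|_\Lambda)$ is the restriction of an admissible field.
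\item For a bounded field $\va$ over $\Lambda$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\va=\hat f$ for some $f\in\cS(G)$.
\item[(ii)] For all $u\in U$ and all polynomials $p$, $d\pi(u)\Delta_p\va$ is the restriction of an admissible field.
\item[(iii)] For all $u\in U$ and all polynomials $p$, $d\pi(u)\Delta_p\va$ is a bounded field, and $\Delta_p\va$ has no jump across the walls.
\end{enumerate}
The seminorms $\|d\pi(u)\Delta_p\hat f\|_\infty$ define the topology of $\cS(G)$, and $C^*(G)$ is isomorphic to the uniform closure of the set of fields satisfying (iii).
\item Let $p=\sum x_j^2$. A field as in (2) comes from a function supported in $\{p\leq\rho\}$ if and only if $\limsup_{m}\|\Delta_p^m\va\|_\infty^{1/m}\leq\rho$. This describes $\F(C_c^\infty(G))$.
\item No wall can be omitted in (iii), and for each value of $\dim[\g,\g]$ there is a group for which $r$ cannot be taken smaller than $\dim[\g,\g]$.
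\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $a\in C^*_k(G)$ and $p\in\cP_k$, then $\Delta_p\hat a=\wh{pa}$ on $\Lambda$ by Lemma~\ref{test}(1). Conversely, let $\va$ be as stated. Then $\va=\hat a$ and $\Delta_p\va=\hat b_p$ on $\Lambda$, with $a,b_p\in C^*(G)$. By Conditions 4(b) and 4(c), $pa=b_p$ for $p\in\cP_k$. So $a\in C_k^*(G)$.

(2) Proposition~\ref{formula} shows that (i) implies (ii), and Condition 4(b) shows that (ii) implies (iii). Assume (iii) and put $a:=\va^\vee$. By Condition 4(c) and Lemma~\ref{test}(2), every $u(pa)$ is the inverse Fourier transform of the bounded field $d\pi(u)\Delta_p\va$.

Like every compactly supported distribution, the Dirac measure at the identity is a finite sum $\sum u_l\phi_l$ with $u_l\in U$ and $\phi_l\in C_c(G)$. So $f=\sum u_l(\phi_l*f)$ for $f\in\cS(G)$, and the Plancherel theorem gives
$$|(u(pa)|f)|\leq\sum_l\|d\pi(u_l^*u)\Delta_p\va\|_\infty\,\|\phi_l\|_2\,\|f\|_2 .$$
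Thus $u(pa)\in L^2(G)$ for all $u$ and $p$, which means that $a\in\cS(G)$. This estimate and the inequality $\|\hat f\|_\infty\leq\|f\|_{L^1}$ give the assertion on the topology. The last assertion holds because $\cS(G)$ is dense in $C^*(G)$.

(3) This is the argument of the real Paley--Wiener theorem \cite{Ba}. One has $\Delta_p^m\hat f=\wh{p^mf}$. If $p\leq\rho$ on the support of $f$, the norm of this field is at most $\rho^m\|f\|_{L^1}$. Conversely, for $0\leq h\in C_c^\infty(G)$,
$$\int_Gp^m|f|^2h\,dg\leq\|\Delta_p^m\hat f\|_\infty\int_\Lambda\|\wh{hf}\|_1\,d\mu .$$
Taking $m$-th roots gives $p\leq\rho$ on the support of $hf$.

(4) The second assertion is Proposition~\ref{layers}. Let $Q$ be a wall, let $h\in\cS(G)$ and put $\va:=\sgn(Q)\hat h$. Since $\sgn(Q)$ is locally constant on $\Lambda$, the fields $d\pi(u)\Delta_p\va=\sgn(Q)\wh{u(ph)}$ are bounded.

Let $R$ be another wall. The function $\sgn(Q)(1-\chi(Q/\theta))$ is bounded and continuous on $\wh G$. By the Dauns--Hofmann theorem, its product with $\wh{ph}$ lies in $\F(C^*(G))$, and so has no jump across $R$. This product differs from $\Delta_p\va$ by a uniformly bounded field supported in $\{|Q|<2\theta\}$. Lemma~\ref{perimeter}(2), with the roles of $Q$ and $R$ exchanged, now shows that $\Delta_p\va$ has no jump across $R$.

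Across $Q$ one has $J_\ve(\va,f)=\ve^{-1}\int_{|Q|<\ve}Q'H\,d\ell$ with $H=\widetilde{h*f^*}$. If this tended to $0$ for all $h$ and $f$, then by \cite{DM} it would do so for all $H\in\cS(\g^*)$. But the zero set of $Q$ has dimension $n-1$, so it contains a point where $Q'\neq0$. For a non-negative bump function $H$ concentrated at this point, the limit is not $0$. Hence, for some $h$, the field $\va$ satisfies all requirements of (iii) except those for $Q$, and it is not even in $\F(C^*(G))|_\Lambda$.
\end{proof}

\section{Example: The Heisenberg group and the Engel group}

By Lemma~\ref{test}, $\Delta_p$ is the only element of $\cE$ with $\Delta_p\pi(g)=p(g)\pi(g)$ for all $g$. In small dimensions it can be read off from this identity.

For the Heisenberg group, let $[X_3,X_2]=X_1$ and $g=\exp(q_1X_1+q_2X_2)\exp(q_3X_3)$. Then $\pi_\la(g)\xi(t)=e^{i\la(q_1+tq_2)}\xi(t+q_3)$, and
$$\Delta_{q_3}\va=[\va,t],\qquad\Delta_{q_2}\va=\frac{[\partial_t,\va]}{i\la},\qquad\Delta_{q_1}\va=-i\partial_\la\va-t\,\Delta_{q_2}\va .$$
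The only wall is $P=\ell_1$. A field $\psi$ has no jump if the difference of the means of $|\la|\Tr(\psi(\la)\pi_\la(f)^*)$ over $(0,\ve)$ and $(-\ve,0)$ tends to $0$. This plays the role of the compatibility conditions at $\la=0$ in \cite{Ge} and \cite{BCD}.

For the Engel group, which has step three, let $[X_4,X_3]=X_2$, $[X_4,X_2]=X_1$ and $g=\exp(q_1X_1+q_2X_2+q_3X_3)\exp(q_4X_4)$. On $V=\{\ell_2=\ell_4=0\}$ put $\la_1=\ell_1$ and $\la_2=\ell_3$. Then
$$\pi_\la(g)\xi(t)=e^{i\la_1(q_1+tq_2+t^2q_3/2)+i\la_2q_3}\,\xi(t+q_4),$$
and therefore
$$\Delta_{q_4}\va=[\va,t],\qquad\Delta_{q_3}\va=-i\partial_{\la_2}\va,\qquad\Delta_{q_2}\va=\frac{[\partial_t,\va]}{i\la_1}-t\,\Delta_{q_3}\va,$$
$$\Delta_{q_1}\va=-i\partial_{\la_1}\va-t\,\Delta_{q_2}\va-\frac{t^2}2\,\Delta_{q_3}\va .$$
Again $P=\ell_1$ is the only wall. For a field with bounded derivatives, the conditions at this wall imply norm control along all properly converging sequences, including those which converge to characters.

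\section{Appendix}

Central multipliers of $\cS(G)$ are studied in \cite{Je}. The properties needed above have a short direct proof.

\begin{lemma}\label{calculus}
Let $Q$ be a real invariant polynomial, $z=z_Q$ and $f\in\cS(G)$. Let $\eta\in C^\infty(\R)$ be integrable together with all its derivatives.
\begin{enumerate}
\item One has $\eta(z)f\in\cS(G)$, and $\eta(\theta z)f\to\eta(0)f$ in $\cS(G)$ as $\theta\to0$. For every $T\in\cS'(G)$ there is $N$, independent of $\eta$ and $f$, such that $(T|\eta(z/\ve)f)=O(\ve^{-N})$ as $\ve\downarrow0$.
\item The operator $\eta(z)$ commutes with every polynomial differential operator which commutes with $z$. For non-constant $Q$ and $j$ as in (\ref{comm}),
$$x_j\,\eta(z)f=\eta(z)(x_jf)-i\,\eta'(z)z_{Q'}f .$$
\item If $Q$ kills $T\in\cS'(G)$, then $(T|f)=(T|\chi(z/\ve)f)$ for all $\ve>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|g|$ be the distance from $g$ to the identity in a right invariant Riemannian metric. Put $\omega:=1+\phi*|\cdot|$, where $\phi\in C_c^\infty(G)$ is a probability density. For $u\in\g U$, the function $u\omega=(u\phi)*|\cdot|$ is bounded, since $\int u\phi=0$ and $\big||h^{-1}g|-|g|\big|\leq|h|$. Each of $\omega$ and $1+\sum|x_j|$ is bounded by a constant times a power of the other. So the seminorms $\|\omega^Nuf\|_2$ define $\cS(G)$. For $\rho\geq1$ and $N\ge1$, the bounded function $\omega_\rho:=\rho\omega/(\rho+\omega)$ satisfies
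$$|u(\omega_\rho^N)|\leq C_{u,N}\,\omega^{N-1}\qquad(u\in\g U),$$
with constants independent of $\rho$.

The unitary operators $e^{isz}$ commute with left translations. Hence $f_s:=e^{isz}f$ is a smooth vector of $L^2(G)$, $uf_s=(uf)_s$, and $\partial_sf_s=izf_s$ in $L^2(G)$. The function $\omega_\rho^Nf_s$ is also a smooth vector, and $z$ is symmetric on smooth vectors. From $\partial_s(\omega_\rho^Nf_s)=iz(\omega_\rho^Nf_s)+i[\omega_\rho^N,z]f_s$ one therefore gets
$$\|\omega_\rho^Nf_s\|_2\leq\|\omega^Nf\|_2+C\sum_u\Big|\int_0^s\|\omega^{N-1}(uf)_{s'}\|_2\,ds'\Big| ,$$
where $u$ runs through a finite subset of $U$. Letting $\rho\to\infty$ and arguing by induction on $N$, one obtains
\begin{equation}\label{growth}
\|\omega^Nuf_s\|_2\leq C_{N,u,f}\,(1+|s|)^N\qquad\text{for all }N,\ u,\ f.
\end{equation}
By (\ref{growth}) and the inequality $\|\omega^Nh\|_2^2\leq\|\omega^{2N}h\|_2\|h\|_2$, the curve $s\mapsto f_s$ is continuous in $\cS(G)$. Since $f_s=f+i\int_0^s(zf)_{s'}\,ds'$, it is continuously differentiable there.

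Now $\eta(\sigma)=\int\zeta(s)e^{is\sigma}ds$ with a continuous, rapidly decreasing function $\zeta$. So $\eta(\theta z)f=\int\zeta(s)f_{\theta s}\,ds$, and (1) follows from (\ref{growth}).

A differentiable curve $h_s$ in $\cS(G)$ with $\partial_sh_s=izh_s$ equals $e^{isz}h_0$, as one sees by applying $\pi_\la$. This applies to $Df_s$ if $[z,D]=0$. By (\ref{comm}) it also applies to $x_jf_s-sz_{Q'}f_s$. Integration against $\zeta$ gives (2).

For (3), choose $m\geq2$ with $z^mT=0$ and put $\eta(\sigma):=(1-\chi(\sigma/\ve))\,\sigma^{-m}$. Then $f-\chi(z/\ve)f=z^m\eta(z)f$, and $\eta(z)f\in\cS(G)$ by (1).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADR} F. Astengo, B. Di Blasio, F. Ricci, Fourier transform of Schwartz functions on the Heisenberg group, Studia Math. 214 (2013).

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, Tempered distributions and Fourier transform on the Heisenberg group, Ann. H. Lebesgue 1 (2018).

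\bibitem{Ba} H. H. Bang, A property of infinitely differentiable functions, Proc. Amer. Math. Soc. 108 (1990).

\bibitem{BB} I. Belti\c t\u a, D. Belti\c t\u a, The $C^*$-algebras of completely solvable Lie groups are solvable, J. Lie Theory 35 (2025), 719--736.

\bibitem{BBL} I. Belti\c t\u a, D. Belti\c t\u a, J. Ludwig, Fourier transforms of $C^*$-algebras of nilpotent Lie groups, Int. Math. Res. Not. (2017); arXiv:1411.3254.

\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, Real Algebraic Geometry, Springer, 1998.

\bibitem{CG} L. Corwin, F. P. Greenleaf, Representations of Nilpotent Lie Groups and Their Applications, Part I, Cambridge University Press, 1990.

\bibitem{Di} J. Dixmier, Enveloping Algebras, North-Holland, 1977.

\bibitem{DM} J. Dixmier, P. Malliavin, Factorisations de fonctions et de vecteurs ind\'efiniment diff\'erentiables, Bull. Sci. Math. 102 (1978).

\bibitem{FR} V. Fischer, M. Ruzhansky, Quantization on Nilpotent Lie Groups, Birkh\"auser, 2016.

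\bibitem{Ge} D. Geller, Fourier analysis on the Heisenberg group. I. Schwartz space, J. Funct. Anal. 36 (1980).

\bibitem{GL} J.-K. G\"unther, J. Ludwig, The $C^*$-algebras of connected real two-step nilpotent Lie groups, arXiv:1409.5635.

\bibitem{HP} R. Harvey, J. Polking, Removable singularities of solutions of linear partial differential equations, Acta Math. 125 (1970).

\bibitem{Je} J. W. Jenkins, A characterization of bi-invariant Schwartz space multipliers on nilpotent Lie groups, Studia Math. 92 (1989).

\bibitem{LLM} Y.-F. Lin, J. Ludwig, C. Molitor-Braun, Nilpotent Lie groups: Fourier inversion and prime ideals, J. Fourier Anal. Appl. 25 (2019).

\bibitem{LR} R. L. Lipsman, J. Rosenberg, The behavior of Fourier transforms for nilpotent Lie groups, Trans. Amer. Math. Soc. 348 (1996).

\bibitem{LMS} J. Ludwig, C. Molitor-Braun, L. Scuto, On Fourier's inversion theorem in the context of nilpotent Lie groups, Acta Sci. Math. (Szeged) 73 (2007).

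\bibitem{LT} J. Ludwig, L. Turowska, The $C^*$-algebras of the Heisenberg group and of thread-like Lie groups, Math. Z. 268 (2011).

\bibitem{Ng} Nghi\^em Xu\^an Hai, La transformation de Fourier--Plancherel analytique des groupes de Lie. II: Les groupes nilpotents, Ann. Inst. Fourier 34 (1984).

\bibitem{RL} H. Regeiba, J. Ludwig, $C^*$-algebras with norm controlled dual limits and nilpotent Lie groups, arXiv:1309.6941.

\end{thebibliography}

\end{document}
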